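\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd,scalerel,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\negg}{{\sim}}
\newcommand{\timp}{\rightarrowtriangle}
\newcommand{\tequiv}{\leftrightarrowtriangle}
\newcommand{\limp}{\multimap}
\DeclareMathOperator*{\bigoland}{\scalerel*{\owedge}{\sum}}
\newcommand{\shriek}{{!}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dep}[1]{{=}(#1)}
\newcommand{\ax}[1]{{\normalfont\textsf{(#1)}}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\BF}{\mathcal{B}(\mathcal{F})}
\newcommand{\SF}{\mathcal{S}(\mathcal{F})}
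\newcommand{\PL}{\mathsf{PL}}
\newcommand{\QPL}{\mathsf{QPL}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\PTL}{\mathsf{PTL}}
\newcommand{\QPTL}{\mathsf{QPTL}}
\newcommand{\MTL}{\mathsf{MTL}}

\title{A Short Completeness Proof for Team Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
L\"uck found sound and complete Hilbert-style systems for propositional,
quantified propositional and modal team logic, and for $\FO(\negg)$, which is
first-order team logic without dependence atoms. We give a short proof of his
theorem, for the same systems and for arbitrary sets of premises, that treats
the four logics together.

The main step is a second description of the Boolean combinations of classical
formulas. Up to provable equivalence, they are the formulas built by Boolean
disjunction and splitting from classical formulas and their non-empty versions.
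Every operator of team logic respects one of the two descriptions. The
first-order case takes just one further application of classical compactness.
As a by-product, one of the modal axioms turns out to be redundant.
\end{abstract}

\noindent\textit{Keywords and phrases:} completeness, Hilbert-style system,
team semantics, Boolean negation, normal form

\noindent\textit{1998 ACM Subject Classification:} F.4.1 Mathematical Logic

\section{Introduction}

Classical logic evaluates a formula at one assignment or world. Team semantics
evaluates it on a set of these, called a \emph{team}. The idea is due to
Hodges~\cite{Hod97}, and V\"a\"an\"anen~\cite{Vaa07} based his dependence logic
on it. The gain in expressive power has a price. Dependence logic has no
complete proof system~\cite{Vaa07}, and with the Boolean negation $\negg$ added
it reaches full second-order logic~\cite{KN11}.

Matters improve if the dependence atoms are dropped, or if the base logic is
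propositional or modal. Galliani~\cite{Gal16} showed that sentences of the
dependence-free logic $\FO(\negg)$ are no stronger than first-order sentences.
Kontinen, M\"uller, Schnoor and Vollmer~\cite{KMSV15} used bisimulations to
show that every formula of modal team logic $\MTL$ is equivalent to a Boolean
combination of classical formulas. Yang and V\"a\"an\"anen~\cite{YV17}
axiomatized propositional team logics that have a non-emptiness atom in place
of $\negg$, and Aloni, Anttila and Yang~\cite{AAY24} did so for modal logics of
this kind.

For unrestricted negation the decisive result is due to
L\"uck~\cite{Luc16,Luc18}. Besides $\MTL$ and $\FO(\negg)$, it covers
propositional team logic $\PTL$ and its quantified version $\QPTL$. Each letter
in the name of a system stands for a group of axioms and rules recalled below.

\begin{theorem}[L\"uck]\label{thm:main}
The systems $\mathsf{H}^0\mathsf{LS}$, $\mathsf{H}^1\mathsf{LSQ}$,
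$\mathsf{H}^\Box\mathsf{LSM}$ and $\mathsf{HULSQ}$ are sound and complete for
$\PTL$, $\QPTL$, $\MTL$ and $\FO(\negg)$, respectively. That is,
$\Phi\vdash\varphi$ if and only if $\Phi\vDash\varphi$, for every set $\Phi$ of
formulas. Moreover, every formula is provably equivalent, without the use of
$\mathsf{U}$, to a Boolean combination of classical formulas.
\end{theorem}

The proof in~\cite{Luc18} eliminates the non-Boolean operators by calculating
their effect on disjunctive normal forms. The calculations rest on five lemmas
about splitting and conjunction and on eleven auxiliary laws, which in turn
take twenty-five formal derivations. The first-order case has a section of its
own. It proves refutation completeness for negated classical formulas, then
compactness for literals, and then refutation completeness for literals. The
result is treated again in the dissertation~\cite{Luc20}, to our knowledge
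along the same plan. Our comparisons refer to~\cite{Luc18}.

\subsubsection*{Contribution}

We give a self-contained proof of Theorem~\ref{thm:main}. It assumes only
textbook facts about classical logic and rests on two observations.

First, the effect of an operator on a normal form need not be calculated. For a
classical formula $\beta$, let $\beta^+$ say that $\beta$ holds throughout the
team and that the team is non-empty. A single identity
(Lemma~\ref{lem:product}) shows that the two sets of formulas in
Figure~\ref{fig:overview} agree up to provable equivalence. The first is closed
under negation by definition, and the second is closed under splitting by
definition. Each modality or quantifier commutes with the operations of one of
the two sets, so it only has to be inspected on the generators.

\begin{figure}[ht]\centering
\begin{tabular}{lll}\toprule
 & Boolean closure $\BF$ & Splitting closure $\SF$\\\midrule
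generators & $\beta$ & $\beta$, $\beta^+$\\
operations & $\negg$, $\timp$ & $\ovee$, $\otimes$\\
operators that commute with them & $\Box$, $\forall x$ & $\Diamond$, $\exists x$\\
\bottomrule
\end{tabular}
\caption{Two descriptions of the same formulas.}\label{fig:overview}
\end{figure}

Second, the first-order axiom $\mathsf{U}$ is best applied to a complete
description of a team. There it says that the classical sentences form a
complete theory. The usual joint embedding argument then does what the disjoint
union does in modal logic, and the three stages mentioned above shrink to one
paragraph.

Several ingredients are borrowed. The axioms and the plan of reducing to the
Boolean closure are L\"uck's. Lemmas~\ref{lem:laws}, \ref{lem:product}
and~\ref{lem:diamond} are variants or special cases of laws that he derives;
here they have short direct proofs, and no other laws are needed. Disjunctions
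of splittings into non-empty classical parts are the normal forms of Yang and
V\"a\"an\"anen~\cite{YV17}. The joint embedding argument is
classical~\cite[Section~3.1]{CK90}, and L\"uck's compactness proof uses the
same fresh constants as ours.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:boolean} reduces
completeness to the elimination of operators, which is carried out in
Sections~\ref{sec:splitting} and~\ref{sec:modal}. Section~\ref{sec:atoms}
recovers the extension to dependence, independence, inclusion and exclusion
atoms. The routine check of soundness is in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical logics}

Throughout, $\calF$ is propositional logic $\PL$, quantified propositional
logic $\QPL$, basic modal logic $\ML$, or first-order logic $\FO$ over an
arbitrary vocabulary. Its formulas $\alpha,\beta,\gamma,\delta$ are called
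\emph{classical}. They are built with $\neg$, $\to$ and, where applicable,
$\forall x$ or $\Box$. We use $\land$ and $\lor$ as the usual abbreviations,
fix a valid formula $\top$, and put $\bot:=\neg\top$.

Classical formulas are evaluated at the \emph{points} of a \emph{model}.
\begin{itemize}
\item For $\PL$ and $\QPL$ there is only one model. Its points are all
assignments of values in $A=\{0,1\}$ to the propositional variables.
\item For $\ML$, a model is a Kripke structure $(W,R,V)$, and its points are
the worlds.
\item For $\FO$, a model is a structure with universe $A$, and its points are
all assignments of values in $A$ to the variables.
\end{itemize}
We write $\Gamma\vDash_c\alpha$ if $\alpha$ is true at every point at which
$\Gamma$ is true, in every model. In all four cases $\vDash_c$ is compact
(see~\cite{End01,BRV01}; for $\QPL$, expand the quantifiers).

\subsection{Team logics}

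The team logic over $\calF$ has formulas $\varphi,\psi,\vartheta$ given by
\[
\varphi ::= \alpha \mid \negg\varphi \mid (\varphi\timp\varphi) \mid
(\varphi\limp\varphi).
\]
Over $\PL$ this is $\PTL$. Over $\ML$ we add $\Box\varphi$ and
$\triangle\varphi$ and obtain $\MTL$. Over $\QPL$ and $\FO$ we add
$\forall x\,\varphi$ and $\shriek x\,\varphi$ and obtain $\QPTL$ and
$\FO(\negg)$. The \emph{Boolean closure} $\BF$ consists of the formulas built
from classical ones by $\negg$ and $\timp$ alone.

A \emph{team} $T$ is a possibly empty set of points of one model, which we
suppress in the notation. For a relation $R$ on the points, $RT$ is the set of
all successors of members of $T$. A \emph{successor team} of $T$ is a subset of
$RT$ that contains a successor of each member of $T$. The semantics is the lax
one~\cite{Gal12}:
\begin{alignat*}{2}
&T\vDash\alpha &&\iff \alpha\text{ is true at every point of }T,\\
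&T\vDash\negg\varphi &&\iff T\nvDash\varphi,\\
&T\vDash\varphi\timp\psi &&\iff T\nvDash\varphi\text{ or }T\vDash\psi,\\
&T\vDash\varphi\limp\psi &&\iff T_2\vDash\psi\text{ whenever }T=T_1\cup T_2
  \text{ and }T_1\vDash\varphi,\\
&T\vDash\Box\varphi &&\iff RT\vDash\varphi,\\
&T\vDash\triangle\varphi &&\iff T'\vDash\varphi
  \text{ for every successor team $T'$ of $T$.}
\end{alignat*}
For a function $f$ from $T$ to the non-empty subsets of $A$, let
$T^x_f:=\{s^x_a\mid s\in T,\ a\in f(s)\}$, where $s^x_a$ is $s$ with the value
of $x$ reset to $a$. Then $T\vDash\shriek x\,\varphi$ means that
$T^x_f\vDash\varphi$ for all such $f$, and $T\vDash\forall x\,\varphi$ means
this for the constant function with value $A$. The formulas $\Box\alpha$ and
$\forall x\,\alpha$ are classical, and both clauses that apply to them give the
same result. We write $\Phi\vDash\varphi$ if every team that satisfies $\Phi$
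satisfies $\varphi$.

The quantifiers are instances of the modalities. Let $R_x$ relate two
assignments if they agree outside $x$. Then $R_xT$ is $T^x_f$ for the constant
function with value $A$. Every $T^x_f$ is an $R_x$-successor team of $T$, and
every such successor team $T'$ equals $T^x_f$ for
$f(s):=\{a\mid s^x_a\in T'\}$. Hence $\forall x$ and $\shriek x$ are $\Box$ and
$\triangle$ for the reflexive relation $R_x$.

Boolean conjunction $\owedge$, disjunction $\ovee$ and equivalence $\tequiv$
are defined from $\negg$ and $\timp$ as usual. Further,
\[
\E\alpha:=\negg\neg\alpha,\quad
\varphi\otimes\psi:=\negg(\varphi\limp\negg\psi),\quad
\Diamond\varphi:=\negg\triangle\negg\varphi,\quad
\exists x\,\varphi:=\negg\shriek x\,\negg\varphi .
\]
So $\E\alpha$ says that $\alpha$ is true at some point of the team. The
\emph{splitting} $\varphi\otimes\psi$ says that the team is the union of a team
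satisfying $\varphi$ and one satisfying $\psi$. Implications associate to the
right.

\subsection{Proof systems}

The symbols $\mathsf{H}^0$, $\mathsf{H}^1$, $\mathsf{H}^\Box$ and $\mathsf{H}$
denote standard Hilbert calculi for $\PL$, $\QPL$, $\ML$ and $\FO$, and
$\mathsf{H}_\calF$ is the one for $\calF$. Their exact axioms are immaterial.
We use only that $\mathsf{H}_\calF$ proves exactly the valid classical
formulas, and that its rules other than modus ponens preserve validity and are
restricted to theorems.

The remaining subsystems are those of~\cite{Luc18} and are displayed where they
are first needed. Juxtaposition of names denotes union. In a scheme,
$\alpha,\beta$ range over classical formulas and $\varphi,\psi,\vartheta$ over
all formulas of the language at hand. The \emph{theorems} of a system are
generated from its axioms by all its rules. We write $\Phi\vdash\varphi$ if
$\varphi$ follows from $\Phi$ and the theorems by modus ponens for $\to$ and
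for $\timp$. Finally,
\[
\varphi\le\psi\ \text{ means }\ \vdash\varphi\timp\psi,
\qquad\qquad
\varphi\approx\psi\ \text{ means }\ \vdash\varphi\tequiv\psi .
\]
In the latter case $\varphi$ and $\psi$ are \emph{provably equivalent}. A
formula is \emph{reducible} if it is provably equivalent to a formula of $\BF$.

\begin{proposition}\label{prop:sound}
The four systems of Theorem~\ref{thm:main} are sound.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:sound}.
\end{proof}

\section{Axioms of the Boolean closure}\label{sec:boolean}

Figure~\ref{fig:L} shows the systems $\mathsf{L}$ and $\mathsf{U}$. The aim of
this section is the following criterion.

\begin{figure}[ht]\centering
\begin{tabular}{lll}\toprule
$\mathsf{L}$ & \ax{L1} & $\varphi\timp\psi\timp\varphi$\\
& \ax{L2} & $(\varphi\timp\psi\timp\vartheta)\timp(\varphi\timp\psi)
  \timp(\varphi\timp\vartheta)$\\
& \ax{L3} & $(\negg\varphi\timp\negg\psi)\timp(\psi\timp\varphi)$\\
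& \ax{L4} & $(\alpha\to\beta)\timp(\alpha\timp\beta)$\\
& \ax{E$\timp$} & from $\varphi$ and $\varphi\timp\psi$ infer $\psi$\\\midrule
$\mathsf{U}$ & \ax{U} & $\negg\alpha\timp\neg\alpha$\quad
  ($\alpha$ a first-order sentence)\\
\bottomrule
\end{tabular}
\caption{The systems $\mathsf{L}$ and $\mathsf{U}$.}\label{fig:L}
\end{figure}

\begin{theorem}\label{thm:criterion}
Consider a sound system for a language that contains $\calF$ and is closed
under $\negg$ and $\timp$. Suppose that it includes
$\mathsf{H}_\calF\mathsf{L}$, and also $\mathsf{U}$ if $\calF=\FO$. If every
formula is reducible, then the system is complete.
\end{theorem}

In particular, these axioms are complete for $\BF$ itself.

The schemes \ax{L1}--\ax{L3} with \ax{E$\timp$} are \L ukasiewicz's calculus
for classical propositional logic, which derives every tautological consequence
of any set of premises~\cite{Chu56,End01}. We apply this with the formulas not
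of the form $\negg\varphi$ or $\varphi\timp\psi$ as propositional letters, and
from now on we reason tautologically in $\negg$ and $\timp$ without comment.

Classical reasoning is available as well:
\begin{equation}\label{eq:cl}\tag{Cl}
\text{if }\alpha_1,\dots,\alpha_n\vDash_c\beta,\text{ then }
\vdash\alpha_1\timp\cdots\timp\alpha_n\timp\beta .
\end{equation}
Indeed, $\mathsf{H}_\calF$ proves $\alpha_1\to\cdots\to\alpha_n\to\beta$, and
\ax{L4} converts the arrows one at a time.

The next lemma is the only model construction in the paper.

\begin{lemma}\label{lem:team}
Let $\Gamma\subseteq\calF$ be closed under $\vDash_c$. If $\calF=\FO$, suppose
also that $\Gamma$ contains $\sigma$ or $\neg\sigma$ for every sentence
$\sigma$. Then $\Gamma=\{\alpha\in\calF\mid T\vDash\alpha\}$ for some team $T$.
\end{lemma}
\begin{proof}
If $\Gamma=\calF$, take the empty team. Otherwise, for each classical
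$\delta\notin\Gamma$ the set $\Gamma_\delta:=\Gamma\cup\{\neg\delta\}$ is true
at some point of some model. It suffices to find such points $s_\delta$ in one
and the same model, since $T:=\{s_\delta\mid\delta\notin\Gamma\}$ is then as
required. For $\PL$ and $\QPL$ there is only one model. For $\ML$ take a
disjoint union.

For $\FO$, fix a structure $\calA$ in which $\Gamma$ is true at some point. In
each $\Gamma_\delta$, replace every free variable $x$ by a new constant
$c_{\delta,x}$, and let $\Sigma$ be the union of the resulting sets. If $\sigma$
is the existential closure of a finite conjunction of members of
$\Gamma_\delta$, then $\sigma$ is consistent with $\Gamma$. Hence
$\sigma\in\Gamma$, and so $\calA\vDash\sigma$. As different $\delta$ use
different constants, every finite subset of $\Sigma$ holds in an expansion of
$\calA$. By compactness $\Sigma$ has a model. In it, let $s_\delta(x)$ be the
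value of $c_{\delta,x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\Phi\nvdash\varphi$. By propositional completeness, some truth assignment
$v$ that respects $\negg$ and $\timp$ makes $\Phi$ and all theorems true and
$\varphi$ false. Let $\Gamma$ be the set of classical formulas true under $v$.
It is closed under $\vDash_c$ by compactness and~\eqref{eq:cl}. If $\calF=\FO$,
then by \ax{U} it contains $\neg\sigma$ for each sentence $\sigma\notin\Gamma$.

Lemma~\ref{lem:team} gives a team $T$ that agrees with $v$ on $\calF$, and
hence on $\BF$. For any formula $\psi$ there is a theorem $\psi\tequiv\psi'$
with $\psi'\in\BF$. This theorem is true under $v$, and by soundness it is true
in $T$. So $T$ agrees with $v$ on $\psi$ too. Thus $T\vDash\Phi$ and
$T\nvDash\varphi$.
\end{proof}

\section{Axioms of splitting}\label{sec:splitting}

In this section we work in any system that includes
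$\mathsf{H}_\calF\mathsf{LS}$, where $\mathsf{S}$ is given in
Figure~\ref{fig:S}.

\begin{figure}[ht]\centering
\begin{tabular}{ll}\toprule
\ax{F$\otimes$} & $(\alpha\otimes\beta)\tequiv(\alpha\lor\beta)$\\
\ax{F$\limp$} & $\alpha\timp(\varphi\limp\alpha)$\\
\ax{Lax} & $\varphi\timp(\varphi\limp\psi)\timp(\vartheta\limp\psi)$\\
\ax{Ex$\limp$} & $(\varphi\limp\psi\limp\vartheta)\timp
  (\psi\limp\varphi\limp\vartheta)$\\
\ax{C$\limp$} & $(\varphi\limp\negg\psi)\timp(\psi\limp\negg\varphi)$\\
\ax{Dis$\limp$} & $(\varphi\limp(\psi\timp\vartheta))\timp(\varphi\limp\psi)
  \timp(\varphi\limp\vartheta)$\\
\ax{Nec$\limp$} & from a theorem $\psi$ infer $\varphi\limp\psi$\\
\bottomrule
\end{tabular}
\caption{The system $\mathsf{S}$.}\label{fig:S}
\end{figure}

\begin{definition}
For classical $\beta$, let $\beta^+:=\beta\owedge\E\beta$. The formulas $\beta$
and $\beta^+$ are called \emph{blocks}. The \emph{splitting closure} $\SF$
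consists of the formulas built from blocks by $\ovee$ and $\otimes$.
\end{definition}

\begin{theorem}\label{thm:two}
Every formula of $\SF$ is provably equivalent to a formula of $\BF$, and
conversely.
\end{theorem}

We need two small preparations. First, $\beta\owedge\neg\beta\le\bot$
by~\eqref{eq:cl}, and $\E\beta$ is $\negg\neg\beta$. Therefore
\begin{equation}\label{eq:cases}
\beta\le\bot\ovee\beta^+ .
\end{equation}
Second, call an operation $O$ on formulas \emph{normal} if it maps theorems to
theorems and satisfies $O(\varphi\timp\psi)\le(O\varphi\timp O\psi)$. Such an
$O$ is monotone with respect to $\le$, and so respects $\approx$. It also
commutes with $\owedge$ up to $\approx$: one direction is monotonicity, and for
the other apply $O$ to the tautology
$\varphi\timp\psi\timp(\varphi\owedge\psi)$. Consequently, its dual
$\negg O\negg$ is monotone and commutes with $\ovee$.

\begin{lemma}\label{lem:laws}\leavevmode
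\begin{enumerate}
\item[(a)] Up to $\approx$, the connective $\otimes$ is commutative and
associative and distributes over $\ovee$. It is monotone in both arguments, and
$(\varphi\limp\psi)\approx\negg(\varphi\otimes\negg\psi)$.
\item[(b)] $\varphi\otimes\E\beta\le\E\beta$.
\item[(c)] $\varphi\owedge\E\beta\le\varphi\otimes\beta^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The operation $\varphi\limp(\cdot)$ is normal by \ax{Dis$\limp$} and
\ax{Nec$\limp$}, and $\varphi\otimes(\cdot)$ is its dual. This gives
monotonicity and distributivity in the second argument. It also allows us to
cancel double negations to the right of $\limp$, which gives the last claim.
Commutativity is the contrapositive of \ax{C$\limp$}. Finally,
$\varphi\otimes(\psi\otimes\vartheta)\approx
\negg(\varphi\limp\psi\limp\negg\vartheta)$, so \ax{Ex$\limp$} lets us swap
$\varphi$ and $\psi$ in this formula. Hence
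\[
\varphi\otimes(\psi\otimes\vartheta)\approx
\varphi\otimes(\vartheta\otimes\psi)\approx
\vartheta\otimes(\varphi\otimes\psi)\approx
(\varphi\otimes\psi)\otimes\vartheta .
\]

(b) By \ax{F$\limp$} and (a),
$\neg\beta\le(\varphi\limp\neg\beta)\approx\negg(\varphi\otimes\E\beta)$. Take
the contrapositive.

(c) By \eqref{eq:cl} and \ax{F$\otimes$}, $\neg\beta\otimes\beta$ is a theorem.
By \eqref{eq:cases} and (a), so is
\[
(\neg\beta\otimes\bot)\ovee(\neg\beta\otimes\beta^+).
\]
The first disjunct is provably equivalent to $\neg\beta$, again by
\ax{F$\otimes$} and \eqref{eq:cl}. Thus $\E\beta\le\neg\beta\otimes\beta^+$. It
remains to note that
$\varphi\owedge(\neg\beta\otimes\beta^+)\le\varphi\otimes\beta^+$, which is the
contrapositive of \ax{Lax} with $\psi:=\negg\beta^+$ and
$\vartheta:=\neg\beta$.
\end{proof}

The following identity connects the two closures.

\begin{lemma}[Product lemma]\label{lem:product}
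Let $n\ge1$ and $I\subseteq\{1,\dots,n\}$. Put $\pi_i:=\beta_i^+$ for $i\in I$
and $\pi_i:=\beta_i$ otherwise. Then
\[
\pi_1\otimes\cdots\otimes\pi_n\ \approx\
(\beta_1\lor\cdots\lor\beta_n)\owedge\bigoland_{i\in I}\E\beta_i ,
\]
where an empty conjunction is $\top$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:laws}(a) freely. By \ax{F$\otimes$}, the first conjunct
on the right is provably equivalent to $\beta_1\otimes\cdots\otimes\beta_n$.

The left side implies this formula because $\pi_i\le\beta_i$. For $i\in I$ it
implies $\E\beta_i$ by $\pi_i\le\E\beta_i$ and Lemma~\ref{lem:laws}(b). This
proves ``$\le$''. As a special case,
$\beta\otimes\beta^+\le(\beta\lor\beta)\owedge\E\beta\approx\beta^+$.

For the converse, start from $\beta_1\otimes\cdots\otimes\beta_n$. For each
$i\in I$ in turn, use $\E\beta_i$ and Lemma~\ref{lem:laws}(c) to append a
factor $\beta_i^+$. Then move each new factor next to $\beta_i$, and contract
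the pair by $\beta_i\otimes\beta_i^+\le\beta_i^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By distributivity, a formula of $\SF$ is provably equivalent to a
$\ovee$-disjunction of $\otimes$-products of blocks. Each product is reducible
by Lemma~\ref{lem:product}.

Conversely, a formula of $\BF$ is provably equivalent to a non-empty
$\ovee$-disjunction of formulas
\[
\alpha\owedge\negg\delta_1\owedge\cdots\owedge\negg\delta_n\qquad(n\ge0).
\]
To see this, take a disjunctive normal form and merge the positive literals of
each disjunct by \eqref{eq:cl}, with $\alpha:=\top$ if there are none. Put
$\beta_i:=\alpha\land\neg\delta_i$. By \eqref{eq:cl} we have
$\alpha\owedge\delta_i\approx\alpha\owedge\neg\beta_i$, so each $\negg\delta_i$
may be replaced by $\E\beta_i$. Also
$\alpha\approx\alpha\lor\beta_1\lor\cdots\lor\beta_n$. By
Lemma~\ref{lem:product}, the displayed formula is therefore provably equivalent
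to $\alpha\otimes\beta_1^+\otimes\cdots\otimes\beta_n^+$.
\end{proof}

\begin{corollary}\label{cor:closed}
The reducible formulas are closed under $\negg$, $\timp$, $\otimes$ and
$\limp$. In particular, every $\PTL$-formula is reducible in
$\mathsf{H}^0\mathsf{LS}$.
\end{corollary}
\begin{proof}
The set $\BF$ is closed under $\negg$ and $\timp$, the set $\SF$ is closed
under $\otimes$, and these connectives respect $\approx$. For $\limp$ use
$(\varphi\limp\psi)\approx\negg(\varphi\otimes\negg\psi)$.
\end{proof}

\section{Modalities and quantifiers}\label{sec:modal}

Figure~\ref{fig:M} shows the system $\mathsf{M}$. The system $\mathsf{Q}$
arises from it by writing $\forall x$, $\shriek x$ and $\exists x$ for $\Box$,
$\triangle$ and $\Diamond$, for every variable $x$, with two changes. The axiom
\ax{I$\Box$} is replaced by
\[
\ax{I$\forall$}\qquad\shriek x\,\psi\timp\forall x\,\psi ,
\]
and the rule \ax{Nec$\Box$} is dropped. That rule can be recovered from
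\ax{Nec$\triangle$} and \ax{I$\forall$}. We shall never use \ax{I$\Box$}, so one
argument, written in modal notation, serves for both systems.

\begin{figure}[ht]\centering
\begin{tabular}{ll}\toprule
\ax{Lin$\Box$} & $\Box\negg\varphi\tequiv\negg\Box\varphi$\\
\ax{F$\Diamond$} & $\Diamond\alpha\tequiv\neg\Box\neg\alpha$\\
\ax{D$\Diamond\otimes$} & $\Diamond(\varphi\otimes\psi)\tequiv
  (\Diamond\varphi\otimes\Diamond\psi)$\\
\ax{E$\Box$} & $\Box\alpha\timp\triangle\alpha$\\
\ax{I$\Box$} & $\Diamond\varphi\timp\triangle\psi\timp\Box\psi$\\
\ax{Dis$\Box$} & $\Box(\varphi\timp\psi)\timp\Box\varphi\timp\Box\psi$\\
\ax{Dis$\triangle$} & $\triangle(\varphi\timp\psi)\timp\triangle\varphi
  \timp\triangle\psi$\\
\ax{Nec$\Box$} & from a theorem $\varphi$ infer $\Box\varphi$\\
\ax{Nec$\triangle$} & from a theorem $\varphi$ infer $\triangle\varphi$\\
\bottomrule
\end{tabular}
\caption{The system $\mathsf{M}$.}\label{fig:M}
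\end{figure}

\begin{theorem}\label{thm:reducible}
Every formula of $\MTL$, $\QPTL$ or $\FO(\negg)$ is reducible in
$\mathsf{H}^\Box\mathsf{LSM}$, $\mathsf{H}^1\mathsf{LSQ}$ or $\mathsf{HLSQ}$,
respectively.
\end{theorem}

Both $\Box$ and $\triangle$ are normal. Hence $\Diamond$ is monotone and
commutes with $\ovee$, and
$\triangle\varphi\approx\negg\Diamond\negg\varphi$. The one fact still missing
is that $\Diamond$ maps blocks to blocks.

\begin{lemma}\label{lem:diamond}
Let $\gamma:=\neg\Box\neg\beta$. Then $\Diamond\beta\approx\gamma$ and
$\Diamond(\beta^+)\approx\gamma^+$.
\end{lemma}
\begin{proof}
The first claim is \ax{F$\Diamond$}. By \eqref{eq:cl} and \ax{E$\Box$},
\[
\neg\gamma\le\Box\neg\beta\le\triangle\neg\beta\approx\negg\Diamond\E\beta ,
\]
so $\Diamond\E\beta\le\E\gamma$. Monotonicity now gives
$\Diamond(\beta^+)\le\gamma\owedge\E\gamma=\gamma^+$.

Conversely, \eqref{eq:cases} gives
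$\gamma\approx\Diamond\beta\le\Diamond\bot\ovee\Diamond(\beta^+)$. The
classical formula $\neg\Box\neg\bot$ is true at no point, so
$\Diamond\bot\le\neg\gamma$ by \ax{F$\Diamond$} and \eqref{eq:cl}. Thus
$\E\gamma$ rules out the first disjunct, and $\gamma^+\le\Diamond(\beta^+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reducible}]
We use induction on formulas. By Corollary~\ref{cor:closed} and
$\triangle\varphi\approx\negg\Diamond\negg\varphi$, it suffices to show that
$\Box\varphi$ and $\Diamond\varphi$ are reducible whenever $\varphi$ is.

For $\Box$ we may assume $\varphi\in\BF$. The operator $\Box$ commutes with
$\negg$ by \ax{Lin$\Box$} and with $\owedge$ by normality, hence also with
$\timp$. It maps classical formulas to classical formulas. So $\Box\varphi$ is
provably equivalent to a formula of $\BF$.

For $\Diamond$ we may assume $\varphi\in\SF$, by Theorem~\ref{thm:two}. The
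operator $\Diamond$ commutes with $\ovee$, and with $\otimes$ by
\ax{D$\Diamond\otimes$}. Up to $\approx$, it maps blocks to blocks by
Lemma~\ref{lem:diamond}. So $\Diamond\varphi$ is provably equivalent to a
formula of $\SF$, and is reducible by Theorem~\ref{thm:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Soundness is Proposition~\ref{prop:sound}. Every formula is reducible, without
the use of $\mathsf{U}$, by Corollary~\ref{cor:closed} and
Theorem~\ref{thm:reducible}. Completeness follows from
Theorem~\ref{thm:criterion}.
\end{proof}

Since proofs are finite, the four logics are compact. Since \ax{I$\Box$} was
not used, we also obtain a slight improvement of Theorem~\ref{thm:main}.

\begin{corollary}
The system $\mathsf{H}^\Box\mathsf{LSM}$ remains complete for $\MTL$ when
\ax{I$\Box$} is removed.
\end{corollary}

\section{Dependence, independence, inclusion and exclusion atoms}
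\label{sec:atoms}

L\"uck extends his theorem to four kinds of atoms over
$\calF\in\{\PL,\QPL,\ML\}$, and our proof carries over. For a tuple
$\vec\alpha$ of classical formulas, let $s(\vec\alpha)$ be its vector of truth
values at the point $s$. Let $[\vec\alpha=a]$ be the conjunction of the
formulas $\alpha_i$ or $\neg\alpha_i$ which says that this vector is $a$. A
team $T$ satisfies
\begin{itemize}
\item $\dep{\vec\alpha,\beta}$ if any two of its points that agree on
$\vec\alpha$ agree on $\beta$;
\item $\vec\alpha\perp_{\vec\beta}\vec\gamma$ if, whenever $s,s'\in T$ agree on
$\vec\beta$, some point of $T$ agrees with $s$ on $\vec\alpha\vec\beta$ and
with $s'$ on $\vec\gamma$;
\item $\vec\alpha\subseteq\vec\beta$ if $\{s(\vec\alpha)\mid s\in T\}$ is a
subset of $\{s(\vec\beta)\mid s\in T\}$;
\item $\vec\alpha\mid\vec\beta$ if these two sets are disjoint.
\end{itemize}
We write $\dep{\beta}$ when $\vec\alpha$ is empty in the first atom, and
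$\vec\alpha\perp\vec\gamma$ when $\vec\beta$ is empty in the second.
Figure~\ref{fig:D} shows L\"uck's axioms for these atoms.

\begin{figure}[ht]\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lr@{${}\tequiv{}$}l}\toprule
\ax{D1} & $\dep{\vec\alpha,\beta}$ &
  $\bigl(\top\limp((\bigoland_i\dep{\alpha_i})\timp\dep{\beta})\bigr)$\\
\ax{D2} & $\dep{\beta}$ & $(\beta\ovee\neg\beta)$\\
\ax{Ind1} & $\vec\alpha\perp_{\vec\beta}\vec\gamma$ &
  $\bigotimes_b\bigl([\vec\beta=b]\owedge(\vec\alpha\perp\vec\gamma)\bigr)$\\
\ax{Ind2} & $\vec\alpha\perp\vec\gamma$ &
  $\bigoland_{a,c}\bigl(\E[\vec\alpha=a]\timp\E[\vec\gamma=c]\timp
  \E([\vec\alpha=a]\land[\vec\gamma=c])\bigr)$\\
\ax{Inc} & $\vec\alpha\subseteq\vec\beta$ &
  $\bigoland_a\bigl(\E[\vec\alpha=a]\timp\E[\vec\beta=a]\bigr)$\\
\ax{Exc} & $\vec\alpha\mid\vec\beta$ &
  $\bigoland_a\bigl(\E[\vec\alpha=a]\timp\neg[\vec\beta=a]\bigr)$\\
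\bottomrule
\end{tabular}
\caption{The system $\mathsf{D}$. Here $a,b,c$ range over all truth vectors of
the appropriate length.}\label{fig:D}
\end{figure}

\begin{theorem}[L\"uck]
Adding $\mathsf{D}$ to the systems for $\PTL$, $\QPTL$ and $\MTL$ yields sound
and complete systems for the extensions of these logics by the four kinds of
atoms.
\end{theorem}
\begin{proof}
The axioms \ax{D2}, \ax{Ind2}, \ax{Inc} and \ax{Exc} spell out the definitions.
For \ax{D1}, note that $\top\limp\varphi$ says that every subteam satisfies
$\varphi$. In \ax{Ind1}, the part with index $b$ must be
$\{s\in T\mid s(\vec\beta)=b\}$. So $\mathsf{D}$ is sound, and
Appendix~\ref{app:sound} applies unchanged to the other axioms and rules.

The right sides of \ax{D2}, \ax{Ind2}, \ax{Inc} and \ax{Exc} lie in $\BF$. By
Corollary~\ref{cor:closed}, those of \ax{D1} and \ax{Ind1} are then reducible
too. Hence all new atoms are reducible, the induction of
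Section~\ref{sec:modal} goes through, and Theorem~\ref{thm:criterion} applies.
\end{proof}

In particular, these systems derive all entailments of the propositional,
quantified propositional and modal logics of dependence, independence,
inclusion and exclusion, which are fragments of the extended languages.

\section{Conclusion}

Completeness of the four team logics comes down to two facts. Every classical
theory, complete for sentences in the first-order case, is the theory of a
team. And the Boolean closure coincides with the splitting closure. The proof
also locates the role of the two characteristic axioms. The axiom \ax{U} serves
only to place all witnesses in one structure. The axiom \ax{Lax} serves only to
turn a witness for $\E\beta$ into a factor $\beta^+$ that may overlap the rest
of the team. This last step is unsound under strict semantics, where the parts
of a splitting must be disjoint, and our argument says nothing about that case.

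\appendix

\section{Proof details for Proposition~\ref{prop:sound}}\label{app:sound}

We check that the axioms are valid, that the rules restricted to theorems
preserve validity, and that modus ponens preserves truth in a team.

\paragraph{The systems $\mathsf{H}_\calF$, $\mathsf{L}$ and $\mathsf{U}$.}
A classical formula holds in all teams exactly if it is classically valid. This
covers the axioms and restricted rules of $\mathsf{H}_\calF$. Modus ponens for
$\to$ and \ax{L4} are checked point by point, and the rest of $\mathsf{L}$ is
Boolean. For \ax{U}, a sentence that is false at one point of a model is false
at all its points.

\paragraph{The system $\mathsf{S}$.}
A team satisfying $\alpha\lor\beta$ is the union of its $\alpha$-points and its
$\beta$-points. The converse is clear, so \ax{F$\otimes$} is valid. The axiom
\ax{F$\limp$} holds because classical formulas pass to subteams. For \ax{Lax},
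let $T$ satisfy $\varphi$ and $\varphi\limp\psi$. Every $T'\subseteq T$ then
satisfies $\psi$, since $T=T\cup T'$. Both sides of \ax{Ex$\limp$} say that
$T_3\vDash\vartheta$ whenever $T=T_1\cup T_2\cup T_3$ with $T_1\vDash\varphi$
and $T_2\vDash\psi$. Both sides of \ax{C$\limp$} say that $T$ is not the union
of a team satisfying $\varphi$ and one satisfying $\psi$. Finally,
$\varphi\limp(\cdot)$ quantifies universally over a family of teams, which
gives \ax{Dis$\limp$} and \ax{Nec$\limp$}.

\paragraph{The systems $\mathsf{M}$ and $\mathsf{Q}$.}
For $\mathsf{Q}$, read $R_x$ for $R$. The operators $\Box$ and $\triangle$ also
quantify universally over a family of teams, and for $\Box$ this family has
exactly one member. This gives the distribution axioms, the rules, and
\ax{Lin$\Box$}. The axiom \ax{E$\Box$} holds because successor teams are
subsets of $RT$. If every point of $T$ has a successor, then $RT$ is itself a
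successor team. This gives \ax{I$\Box$}, and also \ax{I$\forall$}, as $R_x$ is
reflexive.

If some successor team of $T$ satisfies $\alpha$, then every point of $T$ has a
successor at which $\alpha$ is true. Conversely, in that case the
$\alpha$-points of $RT$ form a successor team. This is \ax{F$\Diamond$}.

For \ax{D$\Diamond\otimes$}, if $T_i'$ is a successor team of $T_i$ for
$i=1,2$, then $T_1'\cup T_2'$ is a successor team of $T_1\cup T_2$. Conversely,
let $T_1'\cup T_2'$ be a successor team of $T$, and let $T_i$ be the set of
points of $T$ that have a successor in $T_i'$. Then $T=T_1\cup T_2$, and $T_i'$
is a successor team of $T_i$. \qed

\end{document}
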